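\documentclass[11pt]{amsart}
\usepackage[UKenglish]{babel}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pow}[1]{(\!(#1)\!)}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\drk}{drk}

\title{Comparing definable ranks: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03C64, 03C40; Secondary 12J15, 12J10, 06F20}
\keywords{Ordered field, definable valuation, definable convex subgroup, henselian}

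\begin{document}

\begin{abstract}
Krapp, Kuhlmann and Vogel determined the definable rank of an ordered field with henselian natural valuation in terms of its value group and residue field. We give a short proof of their theorem from the Ax--Kochen--Ershov principle and textbook model theory. It needs neither the spines of ordered abelian groups nor the stable embeddedness theorem. We also show that, in any ordered field, every non-trivial definable convex subgroup of the natural value group corresponds to a definable valuation.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an ordered field, and let $G$ be the value group and $k$ the residue field of its natural valuation $v$. The convex valuation rings of $K$ correspond bijectively to the convex subgroups of $G$ (cf.\ \cite[Lemma~3.4]{Kuh}). Krapp, Kuhlmann and Vogel \cite{KKV} introduced definable ranks to measure how far this correspondence respects first-order definability. Their main theorem \cite[Theorem~5.6]{KKV} gives the full answer for henselian $v$. Definability is then preserved in both directions, with one exception: $v$ itself is not definable if $k$ is real closed and $G$ has a non-trivial $p$-divisible convex subgroup for every prime $p$. Our aim is to prove this result, Theorem~\ref{thm:main} below, in a simpler way.

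The proof in \cite{KKV} locates a quotient of $G$ that is discrete or not closed in its divisible hull, by a case analysis involving \cite[Proposition~3.3]{KKL}. It then applies the definability criteria and the stable embeddedness theorem of Dittmann, Jahnke, Krapp and Kuhlmann \cite[Theorem~3.1, Corollary~4.3]{DJKK}. It further needs Delon and Farr\'e's classification of definable valuations on almost real closed fields \cite[Proposition~2.6, Theorem~4.4]{DF}, and two results on convex subgroups, \cite[Corollary~4.3]{DF} and \cite[Proposition~3-1]{DL}, from works based on Schmitt's theory of spines \cite{Sch}. We assume none of these results.

Our starting point is that $k$ is archimedean. Because of this, the value of an element $y>0$ is divisible by $p$ exactly when $z^p\le y\le 2z^p$ for some $z$. This gives a one-line definition, valid in every ordered field, of the coarsening of $v$ by the largest $p$-divisible convex subgroup (Lemma~\ref{lem:formula}). For almost real closed fields this coarsening was already defined, in the language of rings, in \cite[Proposition~2.6]{DF}. With our formula the search for a suitable quotient of $G$ becomes unnecessary. It also yields the other main result of \cite{KKV} in a stronger form (Theorem~\ref{thm:up}). The passage from the field to the group follows from Beth's theorem. The exceptional case needs no theory of its own, as it reduces to the general one once $G$ is replaced by the lexicographic product $G\amalg\Q$.

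Section~\ref{sec:prelim} fixes notation and states all results that we use without proof. Section~\ref{sec:groups} contains a direct proof of the one property of definable convex subgroups that we require. In Section~\ref{sec:compare} we prove both theorems, and Section~\ref{sec:open} records what remains open without henselianity.

\section{Preliminaries}\label{sec:prelim}

\subsection{Ordered structures}
Ordered fields are structures in the language $\{+,-,\cdot,0,1,<\}$, and ordered abelian groups in the language $\{+,-,0,<\}$. \textbf{Definable} always allows parameters. We write $(M,X)$ for the expansion of a structure $M$ by a predicate for a subset $X$.

\begin{remark}\label{rem:transfer}
If $(M,X)\equiv(N,Y)$ and $X$ is definable in $M$, then $Y$ is definable in $N$. Indeed, $\exists\underline y\,\forall x\,(x\in X\leftrightarrow\varphi(x,\underline y))$ is a sentence of the expanded language.
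\end{remark}

Beth's theorem \cite[Theorem~6.6.4]{Hod}, applied to the elementary diagram of $(M,X)$, reads as follows.

\begin{fact}\label{fact:beth}
If $X\subseteq M$ is not definable in $M$, then there are a structure $N$ and distinct subsets $X_1,X_2\subseteq N$ with $(M,X)\preceq(N,X_i)$ for $i=1,2$.
\end{fact}

We also use three standard facts; see \cite[Sections~3.1 and~3.3]{Mar} for the first two and \cite[Section~10.7]{Hod} for the third.

\begin{fact}\label{fact:standard}
\leavevmode
\begin{enumerate}
\item Divisible ordered abelian groups are o-minimal. In particular, they have no non-trivial proper definable convex subgroups.
\item Any two real closed ordered fields are elementarily equivalent.
\item Let $C$ be a subgroup of an abelian group $G$ with $G/C$ torsion-free. If $C$ is divisible or $\aleph_1$-saturated, then $C$ is a direct summand of $G$.
\end{enumerate}
\end{fact}

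For ordered abelian groups $A$ and $C$, we denote by $A\amalg C$ their \textbf{lexicographic product}, in which $\{0\}\amalg C$ is convex. The convex subgroups of an ordered abelian group $G$ form a chain. For a prime $p$, the largest $p$-divisible one is
\begin{equation}\label{eq:Gp}
G_p=\{g\in G\mid [-|g|,|g|]\subseteq pG\}.
\end{equation}
Indeed, this set contains every $p$-divisible convex subgroup and is convex and symmetric. It is a subgroup because $[0,2g]=[0,g]\cup(g+[0,g])$ for $g\ge0$, and it is $p$-divisible because $|g/p|\le|g|$. Thus $G_p$ is defined by a parameter-free formula that does not depend on $G$. Convex subgroups inherit $p$-divisibility, so $G_0:=\bigcap_pG_p$ is divisible.

\subsection{Valuations}
Let $w$ be a valuation on an ordered field $F$, with valuation ring $\OO_w$ and value group $\Gamma$. We call $w$ \textbf{convex} if $\OO_w$ is convex. The residue field $Fw$ then carries an induced ordering, and we always regard it as an ordered field.

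Suppose that $w$ is convex, and let $\Delta\subseteq\Gamma$ be a convex subgroup. The \textbf{coarsening} $w_\Delta\colon x\mapsto w(x)+\Delta$ is a convex valuation with value group $\Gamma/\Delta$ and valuation ring
\[\OO_\Delta:=\OO_w\cup w^{-1}(\Delta).\]
On $Fw_\Delta$, the valuation $w$ induces a convex valuation with value group $\Delta$ and residue field $Fw$. If $w$ is henselian, then so are $w_\Delta$ and this induced valuation (see \cite[Section~2.3, Corollary~4.1.4]{EP}).

For an ordered field $k$, the \textbf{power series field} $k\pow\Gamma$ is ordered by the sign of the coefficient of the least exponent. Taking the least exponent is a convex henselian valuation with value group $\Gamma$ and residue field $k$. In $k\pow\Gamma$, the notation $\OO_\Delta$ refers to this valuation. The residue field of $\OO_\Delta$ is $k\pow\Delta$, the residue map deleting all terms with exponent outside $\Delta$. If $k$ is real closed, then so is $k\pow\Q$ (see \cite[Theorem~4.3.7]{EP}).

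We use the Ax--Kochen--Ershov principle in Farr\'e's version for ordered fields \cite[Corollary~4.2]{Far}.

\begin{fact}\label{fact:ake}
Let $w$ and $w'$ be convex henselian valuations on ordered fields $F$ and $F'$.
\begin{enumerate}
\item If the value groups are elementarily equivalent, and so are the ordered residue fields, then $(F,\OO_w)\equiv(F',\OO_{w'})$.
\item If $(F,\OO_w)$ is a substructure of $(F',\OO_{w'})$, and the induced embeddings of value groups and of ordered residue fields are elementary, then $(F,\OO_w)\preceq(F',\OO_{w'})$.
\end{enumerate}
\end{fact}

\subsection{Definable ranks}
The \textbf{natural valuation} $v$ of an ordered field $K$ has the convex hull of $\Z$ as its valuation ring. Its residue field is archimedean, and we identify it with a subfield of $\R$. In $K$, the notation $\OO_H$ refers to $v$.

\begin{definition}[{\cite[Section~3]{KKV}}]
Let $G:=v(K^\times)$. The \textbf{ranks} $\rk_K$ and $\rk_G$ consist of the convex valuation rings $\OO\subsetneq K$ and of the convex subgroups $H\subsetneq G$, respectively. The \textbf{definable ranks} $\drk_K\subseteq\rk_K$ and $\drk_G\subseteq\rk_G$ consist of the members that are definable in $K$ and in $G$, respectively.
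\end{definition}

The map $\Phi_K\colon\rk_K\to\rk_G$, $\OO\mapsto v(\OO^\times)$, is a bijection with inverse $H\mapsto\OO_H$.

\section{Definable convex subgroups}\label{sec:groups}

We begin with an easy instance of the Feferman--Vaught method \cite{FV}.

\begin{lemma}\label{lem:rectangles}
Let $G$ be an ordered abelian group, let $C$ be a convex subgroup that is a direct summand, and let $X\subseteq G$ be definable. Then $X\cap C$ is definable in $C$, and the image of $X$ in $G/C$ is definable in $G/C$.
\end{lemma}

\begin{proof}
As $C$ is convex, we can write $G=A\amalg C$ with $A\cong G/C$. Call $Y\times Z\subseteq A^m\times C^m=G^m$ a \emph{rectangle} if $Y$ is definable in $A$ and $Z$ is definable in $C$. A term $t$ with parameters is evaluated componentwise, say $t=(t_A,t_C)$, and
\[t=0\iff t_A=0\wedge t_C=0,\qquad t>0\iff t_A>0\vee(t_A=0\wedge t_C>0).\]
So atomic formulas define finite unions of rectangles. Such unions are closed under Boolean operations and coordinate projections. Hence $X$ is a finite union of non-empty rectangles $Y_i\times Z_i$. Its image in $A$ is the union of the $Y_i$, and $X\cap C$ is the union of those $Z_i$ for which $0\in Y_i$.
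\end{proof}

The two assertions of the next proposition are known from \cite[Corollary~4.3]{DF} and \cite[Proposition~3-1]{DL}. Both follow from the lemma.

\begin{proposition}\label{prop:groups}
Let $H\neq\{0\}$ be a definable convex subgroup of an ordered abelian group $G$. Then there is a prime $p$ such that $G_p\subseteq H$ and $H/G_p$ is definable in $G/G_p$.
\end{proposition}

\begin{proof}
By \eqref{eq:Gp}, the theory of $(G,H)$ determines whether $G_p\subseteq H$ and, if so, determines the theory of $(G/G_p,H/G_p)$. By Remark~\ref{rem:transfer} we may therefore assume that $G$ is $\aleph_1$-saturated. Then so are its definable subgroups $G_p$. By Fact~\ref{fact:standard}~(3), the divisible group $G_0$ and all $G_p$ are direct summands of $G$.

If $H\subsetneq G_0$, then $H$ is definable in $G_0$ by Lemma~\ref{lem:rectangles}, contradicting Fact~\ref{fact:standard}~(1). Hence $\bigcap_pG_p=G_0\subseteq H$. By saturation, $H$ contains the intersection of finitely many $G_p$. As these form a chain, $G_p\subseteq H$ for some $p$. Now apply Lemma~\ref{lem:rectangles} with $C=G_p$ and $X=H$.
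\end{proof}

\section{Passing between group- and field-level}\label{sec:compare}

In this section $K$ is an ordered field with natural valuation $v$, value group $G$ and residue field $k\subseteq\R$. We write $\overline a$ for the residue of $a\in\OO_v$. We first define valuations on $K$, for which no henselianity is needed.

\begin{lemma}\label{lem:formula}
For every prime $p$, the ring $\OO_{G_p}$ is defined in $K$ by
\[\forall y\,\bigl(1\le y\le|x|\ \rightarrow\ \exists z\ \, z^p\le y\le 2z^p\bigr).\]
\end{lemma}

\begin{proof}
Let $y>0$. If $z^p\le y\le2z^p$, then $v(y)=pv(z)\in pG$. Conversely, if $v(y)\in pG$, write $y=uc^p$ with $c>0$ and $v(u)=0$. Then $\overline u$ is a positive real number, so there is a rational $q>0$ with $q^p<\overline u<2q^p$. It follows that $q^p<u<2q^p$, and $z:=qc$ satisfies $z^p\le y\le2z^p$.

If $|x|\ge1$, then $v$ maps $[1,|x|]$ onto $[v(x),0]$. The formula thus says that $[v(x),0]\subseteq pG$. By \eqref{eq:Gp} this means $v(x)\in G_p$, that is, $x\in\OO_{G_p}$. If $|x|<1$, then the formula holds vacuously and $x\in\OO_{G_p}$.
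\end{proof}

\begin{theorem}\label{thm:up}
Let $H\neq\{0\}$ be a definable convex subgroup of $G$. Then $\OO_H$ is definable in $K$.
\end{theorem}

\begin{proof}
Choose $p$ as in Proposition~\ref{prop:groups}. By Lemma~\ref{lem:formula}, the ordered group $G/G_p=K^\times/\OO_{G_p}^\times$ is interpretable in $K$. So the preimage $v^{-1}(H)$ of its definable subset $H/G_p$ is definable in $K$. Hence so is $\OO_H=\OO_{G_p}\cup v^{-1}(H)$.
\end{proof}

This strengthens \cite[Theorem~5.3]{KKV}, which assumes $G_0\subsetneq H$; the last step of the proof is the same as there. Of the two possible exceptions $\{0\}$ and $G_0$ in \cite[Corollary~5.4]{KKV}, only $\{0\}$ remains. To treat it we need the archimedean case of \cite[Theorem~3.1~(iii)]{DJKK}, for which we give a shortened form of the argument found there.

\begin{lemma}\label{lem:residue}
If $k$ is not real closed, then $\OO_v$ is definable in $K$.
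\end{lemma}

\begin{proof}
Choose $\alpha\in\R\setminus k$ algebraic over $k$, and an integer $n>|\alpha|$. The minimal polynomial $f$ of $\alpha$ over $k$ changes sign at $\alpha$ and has no zero in $k$. Let $P\in\OO_v[T]$ be a lift of $f$. We claim that $\OO_v$ is defined by
\[\exists y,z\in[-n,n]\ \bigl(P(y)<0<P(z)\ \wedge\ |x(y-z)|\le1\bigr).\]
If $x\in\OO_v$, then $|x|$ is bounded by an integer. So rationals $y,z$ sufficiently close to $\alpha$ with $f(y)<0<f(z)$ are witnesses. Conversely, any witnesses satisfy $f(\overline y)\le0\le f(\overline z)$. As $f$ has no zero in $k$, we obtain $\overline y\neq\overline z$. Thus $y-z$ is a unit of $\OO_v$, and $x(y-z)\in\OO_v$ gives $x\in\OO_v$.
\end{proof}

For the opposite direction it suffices to consider power series fields. The following statement is a special case of \cite[Corollary~4.3~(ii)]{DJKK}. We obtain it directly from Beth's theorem, a familiar tool in the study of definable valuations (cf.\ \cite[Remark~4.1]{KRS}).

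\begin{lemma}\label{lem:down}
Let $\Delta$ be a convex subgroup of an ordered abelian group $\Gamma$. If $\OO_\Delta$ is definable in the ordered field $k\pow\Gamma$, then $\Delta$ is definable in $\Gamma$.
\end{lemma}

\begin{proof}
Suppose that $\Delta$ is not definable. By Fact~\ref{fact:beth} there are an ordered abelian group $\Gamma'$ and convex subgroups $\Delta_1\neq\Delta_2$ with $(\Gamma,\Delta)\preceq(\Gamma',\Delta_i)$ for $i=1,2$. In particular, $\Delta_i\cap\Gamma=\Delta$, and the natural embeddings $\Delta\to\Delta_i$ and $\Gamma/\Delta\to\Gamma'/\Delta_i$ are elementary. Fact~\ref{fact:ake}~(2) gives $k\pow\Delta\preceq k\pow{\Delta_i}$. These are the ordered residue fields of $\OO_\Delta$ and $\OO_{\Delta_i}$, so a second application gives
\[\bigl(k\pow\Gamma,\OO_\Delta\bigr)\preceq\bigl(k\pow{\Gamma'},\OO_{\Delta_i}\bigr)\qquad(i=1,2).\]
A formula defining $\OO_\Delta$ therefore defines, with the same parameters, both $\OO_{\Delta_1}$ and $\OO_{\Delta_2}$ in the ordered field $k\pow{\Gamma'}$. This contradicts $\Delta_1\neq\Delta_2$.
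\end{proof}

We arrive at the theorem of Krapp, Kuhlmann and Vogel.

\begin{theorem}[{\cite[Theorem~5.6]{KKV}}]\label{thm:main}
Suppose that the natural valuation $v$ of $K$ is henselian. Then
\[\Phi_K(\drk_K)=\drk_G\qquad\text{or}\qquad\Phi_K(\drk_K)=\drk_G\setminus\{\{0\}\}.\]
The first equality holds if and only if $k$ is not real closed or $G_p=\{0\}$ for some prime $p$.
\end{theorem}

\begin{proof}
If $G=\{0\}$, then both ranks are empty and $G_p=\{0\}$ for all $p$, so the theorem holds. Assume $G\neq\{0\}$.

Let $\OO_H\in\drk_K$. The residue field $Kv_H$ carries a convex henselian valuation with value group $H$ and residue field $k$, so $Kv_H\equiv k\pow H$ by Fact~\ref{fact:ake}~(1). The same fact, applied to $v_H$ with its value group $G/H$, gives
\[(K,\OO_H)\equiv\bigl(k\pow G,\OO_H\bigr).\]
By Remark~\ref{rem:transfer} and Lemma~\ref{lem:down}, $H$ is definable in $G$. Together with Theorem~\ref{thm:up} this shows
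\[\drk_G\setminus\{\{0\}\}\ \subseteq\ \Phi_K(\drk_K)\ \subseteq\ \drk_G.\]
So one of the two equalities holds, and the first holds exactly when $\OO_v$ is definable.

If $k$ is not real closed, then $\OO_v$ is definable by Lemma~\ref{lem:residue}. If $G_p=\{0\}$ for some $p$, then $\OO_v=\OO_{G_p}$ is definable by Lemma~\ref{lem:formula}.

Conversely, suppose that $\OO_v$ is definable and $k$ is real closed. Put $\Gamma:=G\amalg\Q$ and $\Delta:=\{0\}\amalg\Q$. Then $\Gamma/\Delta\cong G$, and $k\pow\Delta\equiv k$ by Fact~\ref{fact:standard}~(2). Hence Fact~\ref{fact:ake}~(1) gives
\[(K,\OO_v)\equiv\bigl(k\pow\Gamma,\OO_\Delta\bigr).\]
Again by Remark~\ref{rem:transfer} and Lemma~\ref{lem:down}, $\Delta$ is definable in $\Gamma$. As $\Delta$ is non-trivial, Proposition~\ref{prop:groups} yields a prime $p$ with $G_p\amalg\Q=\Gamma_p\subseteq\Delta$. Thus $G_p=\{0\}$.
\end{proof}

The idea of refining a valuation with real closed residue field, so that it corresponds to a non-trivial convex subgroup, also appears in \cite[proof of Theorem~5.2]{DJKK} and \cite[Section~1]{KKV2}, where it is carried out in an elementary extension.

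\section{An open question}\label{sec:open}

For an arbitrary ordered field, Theorem~\ref{thm:up} and Lemmas~\ref{lem:formula} and~\ref{lem:residue} give $\drk_G\subseteq\Phi_K(\drk_K)$ unless $k$ is real closed and all $G_p$ are non-trivial. In the remaining case, $k$ and $G$ do not decide the matter. The natural valuation is definable on $\R(t^{1/n}\mid n\ge1)\subseteq\R\pow\Q$ by \cite[Example~3.7]{DJKK}, but not on the real closed field $\R\pow\Q$.

\begin{question}
Suppose that $k$ is real closed and $G_p\neq\{0\}$ for all primes $p$. Which algebraic properties of $K$ characterise the definability of its natural valuation?
\end{question}

\end{document}
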